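\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\el}{\lambda}

\begin{document}

\begin{center}
\textbf{\large A closed form for the Rouquier blocks of the\\ cyclotomic Ariki-Koike algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent ABSTRACT. Chlouveraki described the Rouquier blocks of the cyclotomic Ariki-Koike algebras of $G(d,1,r)$ by chains of multipartitions. We replace the chains by explicit invariants, the ``clusters'' of a multipartition and their contents. These classify the blocks for all parameters exactly when $d$ is a prime power or twice a prime power. For any $d$ and any parameters, a sharp bound confines the exceptions to a finite table which does not depend on $r$. We also determine the parameters for which the Rouquier blocks are the Calogero-Moser families.

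\section*{Introduction}

Rouquier \cite{Rou} identified Lusztig's families of characters of a Weyl group with the blocks of its Hecke algebra over a certain ring. These ``Rouquier blocks'' make sense for the cyclotomic Hecke algebras of complex reflection groups. For $G(d,1,r)$, Brou\'e and Kim \cite{BK} described them by a single invariant of a $d$-partition, the content of its charged symbol.

Chlouveraki \cite{Ch1} observed that this description can fail when $d$ is not a prime power. Using the work of Lyle and Mathas \cite{LyMa}, she proved that two $d$-partitions lie in the same block if and only if they are joined by a chain in which each step modifies two suitable components. She also showed that the description of \cite{BK} is valid for the ``spetsial'' parameters, and later treated $G(de,e,r)$ in \cite{Ch2}. Martino \cite{Ma}, following Gordon and Martino \cite{GoMa}, proved that the content describes the Calogero-Moser families of $G(d,1,r)$, and Bellamy \cite{Be} extended the comparison to $G(de,e,r)$. To our knowledge, for general parameters the chain condition has not been eliminated for any $d$ other than a prime power.

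The purpose of this paper is to eliminate it as far as we can. We group the rows of a symbol into ``clusters'' by repeatedly merging them, a procedure which takes at most $d-1$ steps. Our main result is Theorem \ref{main}. It shows that the clusters and their contents are always invariants of a Rouquier block, and that they classify the blocks for all ranks and all parameters \emph{if and only if $d$ is a prime power or twice a prime power}. For arbitrary $d$, they determine the block as soon as each cluster is wide. Here a connected set of $D$ rows, whose charges differ by at most $\Delta$, is wide if more than
$$(D-1)\Delta$$
numbers occur in some but not all of these rows. On such a set the content alone suffices, and this bound is optimal. Consequently, once $d$ and the parameters are fixed, the blocks in all ranks are given by contents together with one finite table (Corollary \ref{table}).

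We do not give a closed form for the entries of this table. Proposition \ref{puzzle} shows what such a formula would have to contain: the sliding puzzle on any connected graph, in the sense of Wilson \cite{Wi}, occurs among $d$-partitions with the same clusters and the same contents.

Finally, Theorem \ref{criterion} gives a necessary and sufficient condition on the parameters for the description of Brou\'e and Kim to hold in all ranks up to $r$. The prime power case and the spetsial case follow at once. The last subsection carries the results over to $G(de,e,r)$.

Our arguments build on the theory of $(0,1)$-matrices with given margins. We use Ryser's interchange theorem \cite{Ry} and the greedy choice of rows from the Gale-Ryser algorithm, and the clusters extend Ryser's invariant positions (see \cite{Br}, Chapter 3). Such matrices were applied to another question on blocks of Ariki-Koike algebras by Rostam \cite{Ro}. The moves in Proposition \ref{puzzle} are those of the pair-flip model of Caha and Nagaj \cite{CaNa}.

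\section{Arrays on a graph}

\subsection{Generalities}

Let $\Gamma$ be a finite simple graph with vertex set $V$, and let $C$ be a finite set of \emph{letters}. An \emph{array} on $\Gamma$ is a family $X=(X_v)_{v\in V}$ of subsets of $C$, called its \emph{rows}. Its \emph{margins} are the sizes $k_v:=|X_v|$ and the multiplicities $\nu_i:=\#\{v \mid i\in X_v\}$. For a non-empty subset $U\subseteq V$, the \emph{content} of $X$ on $U$ is the multiset union of the rows $X_v$, $v\in U$. We set
$$A_U:=\bigcap_{v\in U}X_v,\quad B_U:=\bigcup_{v\in U}X_v,\quad N_U:=|B_U\setminus A_U|,\quad \Delta_U:=\max_{u,v\in U}(k_u-k_v).$$
We call $N_U$ the \emph{width} and $\Delta_U$ the \emph{spread}. The sets $A_U$ and $B_U$ depend only on the content on $U$.

\begin{definition}
Let $i\in X_s\setminus X_t$ and $j\in X_t\setminus X_s$. The exchange of $i$ and $j$ between $s$ and $t$ replaces $i$ by $j$ in $X_s$ and $j$ by $i$ in $X_t$. It is a move if $s$ and $t$ are adjacent. Two arrays are equivalent if they are related by a sequence of moves.
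\end{definition}

Exchanges preserve the margins. An exchange between two rows exists if and only if they are not \emph{nested}, that is, neither contains the other.

\begin{theorem}[Ryser \cite{Ry}]\label{ryser}
On a complete graph, two arrays with the same margins are equivalent.
\end{theorem}

The \emph{dual} of $X$ is the array $(C\setminus X_v)_{v\in V}$. Duality takes moves to moves. Adding or deleting a letter which lies in every row, or in no row, has no effect on moves.

\subsection{Clusters}

Two disjoint sets $U,W\subseteq V$ are \emph{separated} if $B_U\subseteq A_W$ or $B_W\subseteq A_U$. They are \emph{adjacent} if an edge joins them. A partition of $V$ is \emph{stable} if any two adjacent parts are separated.

\begin{definition}\label{clusters}
Start from the partition of $V$ into singletons. As long as there are two adjacent parts which are not separated, merge them. The parts of the final partition are the clusters of $X$.
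\end{definition}

\begin{proposition}\label{invariance}
The clusters form the finest stable partition, so they do not depend on the order of the merges. Equivalent arrays have the same clusters and the same content on each cluster. The equivalence class of $X$ is the direct product of the classes of its restrictions to the clusters.
\end{proposition}
\begin{proof}
The final partition is stable. Subsets of separated sets are separated, so a merge never joins subsets of two different parts of a stable partition. This proves the first assertion.

Let $Y$ be obtained from $X$ by a move. Rows in distinct adjacent clusters of $X$ are nested, so the move takes place inside a cluster and preserves the content of every cluster. Hence the partition into clusters of $X$ is stable for $Y$, and the clusters of $Y$ refine those of $X$. By symmetry they coincide. The remaining assertions follow.
\end{proof}

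\subsection{Linked sets}

A set $U\subseteq V$ is \emph{linked} if the restriction of $X$ to the subgraph induced on $U$ has a single cluster. We say that $X$ is linked if $V$ is. Every cluster is linked, and every linked set lies in a cluster. Moves inside $U$ keep $U$ linked.

\begin{lemma}\label{rename}
Let $U$ be linked and $u\in U$. If a letter of $X_u$ is replaced by a letter $i\notin B_U$, then $U$ remains linked.
\end{lemma}
\begin{proof}
We check that the same merges can be made. Suppose that $W_1\ni u$ is merged with $W_2$. After the replacement, $i\in B_{W_1}\setminus A_{W_2}$. A letter of $B_{W_2}\setminus A_{W_1}$ differs from $i$, so it remains in this set. Thus $W_1$ and $W_2$ are still not separated.
\end{proof}

\begin{lemma}\label{transport}
Let $U$ be linked and $v\in U$. Let $i\in B_U$ and $j\notin A_U$ be distinct letters. Then moves inside $U$ lead to an array with $i\in X_v$ and $j\notin X_v$.
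\end{lemma}
\begin{proof}
We use induction on $|U|$, the case $U=\{v\}$ being trivial. The last merge writes $U$ as the union of two linked sets $U_1\ni v$ and $U_2$, which are not separated and are joined by an edge $u_1u_2$. By induction, it suffices to reach an array in which $U_1$ is linked, $i\in B_{U_1}$ and $j\notin A_{U_1}$.

Suppose that this does not already hold. By duality, which interchanges the roles of $i$ and $j$, we may assume that $i\notin B_{U_1}$. Then $i\in B_{U_2}$. Choose $z\in B_{U_1}\setminus A_{U_2}$, taking $z=j$ if $j\in A_{U_1}$; this is possible because $j\notin A_U$. We have $z\neq i$. By induction, moves inside $U_1$ and $U_2$ give $z\in X_{u_1}$, $i\in X_{u_2}$ and $z\notin X_{u_2}$. Exchange $z$ and $i$ between $u_1$ and $u_2$. Now $i\in B_{U_1}$ and $j\notin A_{U_1}$, and $U_1$ is linked by Lemma \ref{rename}.
\end{proof}

By adding a letter which lies in all rows or in none, we can also impose just one of the two conditions of the lemma.

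\begin{corollary}\label{activate}
Let $U$ and $W$ be disjoint linked sets which are not separated, and let $u\in U$, $w\in W$. Then moves inside $U$ and inside $W$ lead to an array in which $X_u$ and $X_w$ are not nested.
\end{corollary}
\begin{proof}
We may assume that $k_u\leq k_w$. Take $i\in B_U\setminus A_W$ and arrange that $i\in X_u$ and $i\notin X_w$.
\end{proof}

\begin{lemma}\label{leaf}
Let $\Gamma$ be a tree with at least two vertices, and let $\ell$ be a leaf. Every linked array is equivalent to one in which $V\setminus\{\ell\}$ is linked.
\end{lemma}
\begin{proof}
Let $v$ be the neighbour of $\ell$. Choose an array in the class for which the cluster $U$ of $v$ in $\Gamma-\ell$ is as large as possible, and suppose that $U\neq V\setminus\{\ell\}$. Continue the merging in $\Gamma$ from the clusters of $\Gamma-\ell$. First $\ell$ must merge with $U$. Then $U\cup\{\ell\}$ must merge with a cluster $W$ of $\Gamma-\ell$ adjacent to $U$.

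The sets $U$ and $W$ are separated, and by duality we may assume that $B_U\subseteq A_W$. The two merges provide letters $j\in B_U\setminus X_\ell$ and $i\in X_\ell\setminus A_W$. Bring $j$ into $X_v$ by Lemma \ref{transport}, and exchange $j$ and $i$ between $v$ and $\ell$. By Lemma \ref{rename}, $U$ remains linked. Now $i\in B_U\setminus A_W$ and $j\in B_W\setminus A_U$, so $U\cup W$ is linked. This contradicts the choice of the array.
\end{proof}

\subsection{Monotone paths}

\begin{lemma}\label{three}
Let $u$ be adjacent to $s$ and to $t$. Suppose that neither $X_s\cup X_t\subseteq X_u$ nor $X_u\subseteq X_s\cap X_t$. Then every exchange between $s$ and $t$ is a product of moves.
\end{lemma}
\begin{proof}
Let $i\in X_s\setminus X_t$ and $j\in X_t\setminus X_s$. If $X_u$ contains exactly one of $i,j$, exchange these two letters along both edges, in the order which is possible. If $X_u$ contains both, we may assume by symmetry that there is a letter $z\in X_t\setminus X_u$. Exchange $i$ and $z$ between $u$ and $t$, then $i$ and $j$ between $s$ and $u$, then $z$ and $j$ between $u$ and $t$. The case where $X_u$ contains neither letter is dual.
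\end{proof}

Fix the row sizes. A path is \emph{monotone} if the sizes $k_v$ are weakly monotone along it.

\begin{corollary}\label{monotone}
If $s$ and $t$ are joined by a monotone path, then adding the edge $st$ to $\Gamma$ changes neither the equivalence classes nor the clusters.
\end{corollary}
\begin{proof}
By induction on the length, we may assume that the path is $s,u,t$ with $k_s\leq k_u\leq k_t$. If $X_s\cup X_t\subseteq X_u$ then $X_u=X_t$, and if $X_u\subseteq X_s\cap X_t$ then $X_u=X_s$. In both cases $X_s$ and $X_t$ are nested. So Lemma \ref{three} applies to every exchange between $s$ and $t$, and the classes are unchanged.

Suppose that $s$ and $t$ lie in distinct clusters which are not separated. By Corollary \ref{activate}, some equivalent array admits an exchange between $s$ and $t$. This exchange alters the content of a cluster, contrary to Proposition \ref{invariance}. So the partition into clusters is stable for the larger graph, and it is still the finest such partition.
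\end{proof}

\subsection{Irreducible arrays}

An array is \emph{reducible} if $V$ is the disjoint union of two non-empty separated sets, and \emph{irreducible} otherwise. This notion does not involve the edges. A linked array is irreducible.

\begin{lemma}\label{irreducible}
Let $X$ be an irreducible array with at least two rows.
\begin{enumerate}
\item Every array with the margins of $X$ is irreducible.
\item If $\nu_i>\nu_j$, then an array obtained by replacing $i$ by $j$ in one row is irreducible.
\item Let $uv$ be an edge such that every vertex is adjacent to $u$ or to $v$. If $X_u$ and $X_v$ are not nested, then $X$ is linked.
\end{enumerate}
\end{lemma}
\begin{proof}
For $E\subseteq C$ we have
$$\sum_{z\in E}\nu_z=\sum_v|X_v\cap E|\leq\sum_v\min(k_v,|E|),$$
with equality if and only if $E$ is nested with every row. An array is therefore reducible if and only if equality holds for some $E$ with $\min_v k_v\leq|E|\leq\max_v k_v$. This proves (1).

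For (2), suppose that $E$ gives equality for the new array. If $j\in E$ and $i\notin E$, then $(E\setminus\{j\})\cup\{i\}$ gives equality for $X$, because $\nu_i\geq\nu_j+1$. Otherwise $E$ itself does. Both cases contradict irreducibility.

For (3), let $M$ be the cluster containing $u$ and $v$. Any other cluster $W$ is adjacent to $M$, so $B_M\subseteq A_W$ or $B_W\subseteq A_M$. If there are clusters of the first kind, their union is separated from its complement. If there are none and $M\neq V$, then $M$ is separated from its complement. Hence $M=V$.
\end{proof}

\section{Cyclotomic Ariki-Koike algebras}

\subsection{Rouquier blocks}

Let $\zeta_d:=\exp(2\pi i/d)$. The generic Ariki-Koike algebra $\mathcal H_{d,r}$ of \cite{ArKo} has generators $\mathbf s,\mathbf t_1,\ldots,\mathbf t_{r-1}$, subject to the braid relations of type $B_r$ and to
$$(\mathbf s-u_0)\cdots(\mathbf s-u_{d-1})=0,\qquad(\mathbf t_j-x)(\mathbf t_j+1)=0.$$
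Its irreducible characters $\chi_\el$ are indexed by the $d$-partitions $\el=(\el^{(a)})_{a\in\Z/d\Z}$ of $r$. A cyclotomic specialization is given by integers $m_0,\ldots,m_{d-1},n$:
$$\phi:\ u_a\mapsto\zeta_d^aq^{m_a},\qquad x\mapsto q^n.$$
The \emph{Rouquier blocks} of $(\mathcal H_{d,r})_\phi$ are its blocks over the ring
$$\Z[\zeta_d][q,q^{-1},(q^k-1)^{-1}_{k\geq1}].$$
We regard them as sets of $d$-partitions.

The \emph{charged content} of a pair of partitions $(\alpha,\beta)$ for the weights $(0,k)$ is the multiset union of $\{\alpha_i-i\mid i\geq1\}$ and $\{\beta_i-i+k\mid i\geq1\}$. In \cite{BK} and \cite{Ch1} it is truncated and shifted, which does not affect the comparison of two pairs.

\begin{theorem}[\cite{Ch1}, Theorem 3.18]\label{chl}
Let $n\neq0$. The Rouquier blocks are the classes of the equivalence relation generated by the pairs $\el,\mu$ for which there are indices $s\neq t$ such that:
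\begin{enumerate}
\item $\el^{(a)}=\mu^{(a)}$ for all $a\notin\{s,t\}$;
\item $k:=(m_t-m_s)/n$ is an integer, and $(\el^{(s)},\el^{(t)})$ and $(\mu^{(s)},\mu^{(t)})$ have the same charged content for the weights $(0,k)$;
\item $\zeta_d^s-\zeta_d^t$ lies in a prime ideal of $\Z[\zeta_d]$.
\end{enumerate}
\end{theorem}

\begin{remark}
For $n=0$, the theorem of \cite{Ch1} already gives a closed form. Only the sizes $|\el^{(a)}|$ matter, and a node can be transferred between $s$ and $t$ whenever $m_s=m_t$ and (3) holds. So a block is given by the sums of the sizes over the connected components of this relation. \emph{From now on, we assume that $n\neq0$.}
\end{remark}

\subsection{Symbols as arrays}

Let $\Gamma_d$ be the graph on $\Z/d\Z$ in which distinct $s,t$ are adjacent when $s-t$ has prime power order. This is equivalent to condition (3) above. Write $\Z/d\Z=\prod_i\Z/q_i\Z$, where the $q_i$ are powers of distinct primes. Then two vertices are adjacent if and only if they differ in exactly one coordinate.

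We call $c_a:=m_a/n$ the \emph{charge} of $a$. Let $\Gamma_\phi$ be obtained from $\Gamma_d$ by keeping only the edges $st$ with $c_s-c_t\in\Z$. To a $d$-partition $\el$ of $r$ we attach the rows
$$X_a(\el):=\{c_a+\el_i^{(a)}-i\mid i\geq1\}\subseteq c_a+\Z .$$
The row $X_a(\el)$ contains all elements of $c_a+\Z$ below $c_a-r$, and none above $c_a+r$. Discarding the numbers below a fixed, sufficiently negative bound, we obtain an array $X(\el)$ on $\Gamma_\phi$. We can thus speak of the \emph{clusters of $\el$}, and of its content and width on a connected set $U$.

If $c_s-c_t\in\Z$, then $k_s-k_t=c_s-c_t$. In particular, for connected $U$, the spread $\Delta_U$ is the largest difference of two charges on $U$. An exchange between two such rows $s,t$ preserves the row sizes and the sum of all letters, so it yields another $d$-partition of $r$. Theorem \ref{ryser}, applied to two rows, turns Theorem \ref{chl} into the following statement.

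\begin{proposition}\label{dictionary}
Two $d$-partitions $\el$ and $\mu$ of $r$ lie in the same Rouquier block if and only if the arrays $X(\el)$ and $X(\mu)$ on $\Gamma_\phi$ are equivalent.
\end{proposition}

The content of $\el$ on all of $\Z/d\Z$ will be called its \emph{total content}. For $n=1$ this is the invariant of \cite{BK}. In general, knowing it amounts to knowing the multiset of the numbers $m_a+n(j-i)$, where $(i,j,a)$ runs over the nodes of $\el$. By \cite{Ma}, \S3.9 and \S3.13, with the parameters matched as there, the $d$-partitions of a given total content form a Calogero-Moser family.

\section{Rouquier blocks in closed form}

\subsection{Determination of the blocks}

By Proposition \ref{invariance}, we may study one cluster at a time. We give two cases in which the content determines the class, and then a case in which it does not.

\subsection*{\normalsize Case 1: Large width}

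\begin{proposition}\label{wide}
Let $\Gamma$ be a connected graph with $D$ vertices. If $N_V>(D-1)\Delta_V$, then every array with the margins of $X$ is equivalent to $X$.
\end{proposition}
\begin{proof}
Fix $\Delta$, and consider arrays of spread at most $\Delta$ on connected graphs. Call such an array with $D$ rows \emph{thick} if it satisfies one of the following conditions, which depend only on the margins:
\begin{description}
\item[(T1)] $N_V>(D-1)\Delta$;
\item[(T2)] every $k_v$ exceeds the number of letters of multiplicity at least $2$;
\item[(T3)] the dual array satisfies (T2).
\end{description}
A letter of multiplicity $1$ will be called \emph{private}.

\emph{A thick array is linked.} Suppose that there are at least two clusters. Any two rows in distinct adjacent clusters are nested, so the graph on $V$ which joins nested rows is connected. This excludes (T2), under which every row has a private letter, and dually (T3). Choose a spanning tree of this graph. Each letter of $B_V\setminus A_V$ lies in exactly one of the two rows at the ends of some edge of the tree, and each edge accounts for at most $\Delta$ letters. This excludes (T1).

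We now prove by induction on $D$ that two thick arrays with the same margins are equivalent. For $D\leq2$ this is Theorem \ref{ryser}, so let $D\geq3$. Choose a vertex $\ell$ such that $\Gamma':=\Gamma-\ell$ is connected, and a neighbour $u$ of $\ell$. Primes will refer to the restriction to $\Gamma'$. Number the letters so that $\nu_1\geq\nu_2\geq\cdots$, and choose $X$ in its class so that the sum of the letters of $X_\ell$ is minimal.

\emph{The restriction $X'$ is thick.} Conditions (T2) and (T3) pass to $X'$. Suppose, then, that $X$ satisfies only (T1) and that $N'\leq(D-2)\Delta$. Set $a:=|A'\setminus X_\ell|$ and $b:=|X_\ell\setminus B'|$. We have $a+b=N_V-N'>\Delta$.

If $a$ and $b$ are both positive, take $i\in A'\setminus X_\ell$ and $j\in X_\ell\setminus B'$. Then $\nu_i=D-1>1=\nu_j$, so $i<j$. Exchanging $i$ and $j$ between $u$ and $\ell$ contradicts minimality. So one of $a,b$ exceeds $\Delta$. By duality, which reverses the order of the letters, we may assume that $b>\Delta$.

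Let $P$ be the set of letters of multiplicity at least $2$. The row $X_\ell$ has exactly $b$ private letters, so $|X_\ell\cap P|=k_\ell-b$. If $P\subseteq X_\ell$, then $k_v\geq k_\ell-\Delta>|P|$ for all $v$, which is (T2). Hence $P\not\subseteq X_\ell$. Take a shortest path $\ell=u_0,u_1,\ldots,u_h$ such that $X_{u_h}$ contains a letter $i\in P\setminus X_\ell$. For $t<h$ we have $X_{u_t}\cap P\subseteq X_\ell$. Therefore $X_{u_t}$ does not contain $i$, and it has at least
$$k_{u_t}-(k_\ell-b)\geq b-\Delta>0$$
private letters. Carry $i$ from $u_h$ to $\ell$ along the path, exchanging it at each step with a private letter of the next row. The effect on $X_\ell$ is to replace a private letter by $i$, which again contradicts minimality. So $X'$ is thick, and hence linked.

\emph{We have $X_\ell=\{1,\ldots,k_\ell\}$.} Otherwise there are letters $i<j$ with $i\notin X_\ell$ and $j\in X_\ell$. Then $\nu_i'>\nu_j'$, so $i\in B'$ and $j\notin A'$. By Lemma \ref{transport}, moves in $\Gamma'$ give $i\in X_u$ and $j\notin X_u$. One more move contradicts minimality.

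Thus two thick arrays with the same margins are equivalent to arrays with the same row at $\ell$ and with thick restrictions to $\Gamma'$. These restrictions have the same margins, and the induction hypothesis applies.
\end{proof}

\subsection*{\normalsize Case 2: Two cliques}

A \emph{double star} with central edge $uv$ is a tree in which every vertex other than $u$ and $v$ is a leaf attached to $u$ or to $v$.

\begin{lemma}\label{star}
On a double star, two linked arrays with the same margins are equivalent.
\end{lemma}
\begin{proof}
We use induction on $|V|$, the case $|V|=2$ being Theorem \ref{ryser}. Let $\ell\notin\{u,v\}$ be a leaf, attached to $v$, say. Set $\Gamma':=\Gamma-\ell$, and number the letters so that $\nu_1\geq\nu_2\geq\cdots$. By Lemma \ref{leaf}, the class of $X$ contains arrays whose restriction $X'$ is linked. Choose one of them for which the sum of the letters of $X_\ell$ is minimal. By the induction hypothesis, it is enough to prove that $X_\ell=\{1,\ldots,k_\ell\}$.

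Suppose that $i<j$, $i\notin X_\ell$ and $j\in X_\ell$. Then $\nu_i'>\nu_j'$. We say that a row has \emph{pattern} $10$, $01$, $11$ or $00$ according to which of $i$ and $j$ it contains. We call the edge $uv$ \emph{active} if $X_u$ and $X_v$ are not nested. Delete this edge from $\Gamma'$. Since $X'$ is linked, the resulting clusters of $u$ and $v$ are not separated. By Corollary \ref{activate}, we may assume that $uv$ is active.

\emph{Step 1: we may also assume that $v$ has pattern $10$ or $01$.} Suppose that $v$ has pattern $11$ or $00$. If the pattern of $u$ is different, exchange $i$ or $j$ with a third letter along $uv$. This is possible because the edge is active, and the edge remains active.

Suppose that $u$ and $v$ both have pattern $11$. Form a directed graph on the letters and the vertices of $\Gamma'$, with an arrow $z\to w$ if $z\notin X_w$ and an arrow $w\to z$ if $z\in X_w$. Let $R$ be the set of vertices reachable from $j$. It is non-empty since $\nu_j'<\nu_i'$. Every letter of $B_R$ lies in all rows of $X'$ outside $R$. As $X'$ is irreducible, $R$ contains all vertices of $\Gamma'$. Take a shortest path
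$$j=z_0\to w_1\to z_1\to\cdots\to w_h\to z_h\to w$$
with $w\in\{u,v\}$. Replace $z_t$ by $z_{t-1}$ in $X_{w_t}$ for $1\leq t\leq h$, and replace $j$ by $z_h$ in $X_w$. The margins are unchanged. One of $u,v$ now has pattern $10$, the other has kept its row, and $uv$ is still active. By Lemma \ref{irreducible}, the new array on $\Gamma'$ is linked, so by induction it is equivalent to $X'$. Either $v$ now has pattern $10$, or the previous paragraph applies. The case where both patterns are $00$ is dual.

\emph{Step 2: we can replace $j$ by $i$ in $X_\ell$ and keep $uv$ active.} If $v$ has pattern $10$ and $u$ does not have pattern $01$, exchange $i$ and $j$ between $v$ and $\ell$. For each of the three possible patterns of $u$, the edge $uv$ remains active. If $v$ has pattern $10$ and $u$ has pattern $01$, a move along $uv$ gives $v$ the pattern $01$.

It remains to treat the case where $v$ has pattern $01$. Since $\nu_i'>\nu_j'$, at least two rows of $X'$ have pattern $10$. So one of them, $w$, is different from $u$. Exchange $i$ and $j$ between $w$ and $v$. This is a move if $w$ is attached to $v$. If $w$ is attached to $u$, it is a product of moves by Lemma \ref{three}, because $uv$ is active. Then exchange $i$ and $j$ between $v$ and $\ell$. The rows $X_u$ and $X_v$ are now as they were.

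In all cases, the margins on $\Gamma'$ have changed by the replacement of one $i$ by $j$, and $uv$ is active. By Lemma \ref{irreducible}, the new restriction to $\Gamma'$ is linked. This contradicts minimality.
\end{proof}

\begin{proposition}\label{cliques}
Suppose that $V$ is the disjoint union of two cliques $K$ and $K'$, possibly empty. Then two linked arrays $X,Y$ with the same margins are equivalent.
\end{proposition}
\begin{proof}
By Theorem \ref{ryser}, we may assume that both cliques are non-empty. For an edge $uv$ with $u\in K$ and $v\in K'$, let $T_{uv}$ be the spanning double star in which $u$ is joined to the rest of $K$ and $v$ to the rest of $K'$.

Make all possible merges for $X$ inside $K$ and inside $K'$. The next merge uses an edge $uv$ between the cliques. By Corollary \ref{activate}, we may assume that $X_u$ and $X_v$ are not nested. By Lemma \ref{irreducible}, $X$ is then linked on $T_{uv}$. In the same way, we may assume that $Y$ is linked on $T_{u'v'}$ for some edge $u'v'$.

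If the two edges differ, we may assume by symmetry that $v'\neq v$. Then $v'$ is a leaf of $T_{uv}$. By Lemma \ref{leaf}, we may assume that $V\setminus\{v'\}$ is linked for $X$ on $T_{uv}$. It is not separated from $\{v'\}$, because $X$ is irreducible. By Corollary \ref{activate}, we may assume that $X_{u'}$ and $X_{v'}$ are not nested, so that $X$ is linked on $T_{u'v'}$. In either case, Lemma \ref{star} applies to $X$ and $Y$.
\end{proof}

\subsection*{\normalsize Case 3: Sliding puzzles}

Let $G$ be a connected graph with $g\geq3$ vertices. A \emph{position} is a bijection $f$ from its vertices to $\{0,\ldots,g-1\}$, and $f^{-1}(0)$ is the \emph{blank}. A \emph{slide} interchanges the values of $f$ at the blank and at one of its neighbours. Let $\widetilde G$ be obtained from $G$ by inserting a new vertex in every edge.

Suppose that $\widetilde G$ is an induced subgraph of $\Gamma_d$. Take $n=1$, and set $m_a:=g-1$ at the vertices of $G$, $m_a:=1$ at the inserted vertices, and $m_a:=g$ elsewhere. For a position $f$, let $\el_f$ have the component $(1^{g-1-f(a)})$ at each vertex $a$ of $G$, and empty components elsewhere. It is a $d$-partition of $g(g-1)/2$.

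\begin{proposition}\label{puzzle}
All the $\el_f$ have the same clusters and the same contents on them. The $d$-partitions $\el_f$ and $\el_{f'}$ lie in the same Rouquier block if and only if $f$ and $f'$ are related by slides.
\end{proposition}
\begin{proof}
Delete the negative letters, which lie in every row, and set $C:=\{0,\ldots,g-1\}$. The row at a vertex $a$ of $G$ is $C\setminus\{f(a)\}$, the row at an inserted vertex is $\{0\}$, and the remaining rows are equal to $C$. The latter never move, and they are clusters by themselves. The blank merges with an adjacent inserted vertex, giving a set $U$ with $A_U=\emptyset$ and $B_U=C$. This set then absorbs all of $\widetilde G$. The content on $\widetilde G$ does not depend on $f$.

Let $b$ be the blank of $f$, let $\varepsilon$ be the vertex inserted in an edge $bb'$, and let $y\in C$. Let $X(f,\varepsilon,y)$ be obtained from $X(\el_f)$ by setting $X_\varepsilon:=\{y\}$ and $X_b:=C\setminus\{y\}$. This array is equivalent to $X(\el_f)$, and equal to it if $y=0$.

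A move is possible only on two adjacent rows of the form $\{z\}$ and $C\setminus\{z\}$, and it replaces $z$ by another letter. If $y=0$, the moves therefore lead to arrays $X(f,\varepsilon',y')$. If $y\neq0$, they take place on the edge $\varepsilon b$, or on the edge $\varepsilon b'$ when $f(b')=y$. In the latter case $X(f,\varepsilon,y)=X(f_1,\varepsilon,y)$, where $f_1$ is obtained from $f$ by the slide along $bb'$. Hence the class of $X(\el_f)$ consists exactly of the arrays $X(f_1,\varepsilon,y)$ with $f_1$ related to $f$ by slides. Such an array equals $X(\el_{f'})$ only if $y=0$ and $f_1=f'$.
\end{proof}

\begin{example}
Every $G$ occurs. Let $d$ be a product of $g$ distinct primes, and choose elements $e_1,\ldots,e_g$ of $\Z/d\Z$ having these primes as their orders. The $e_i$, together with the $e_i+e_j$ for the edges $ij$ of $G$, induce $\widetilde G$ in $\Gamma_d$. For the $4\times4$ grid, the Rouquier blocks detect the parity invariant of the fifteen puzzle. For the exceptional graph on seven vertices found by Wilson \cite{Wi}, the $\el_f$ fall into six blocks.
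\end{example}

\subsection*{\normalsize Conclusion}

We count $1$ as a prime power.

\begin{theorem}\label{main}
Let $\phi$ be a cyclotomic specialization for $\mathcal H_{d,r}$ with $n\neq0$, and let $\el$ be a $d$-partition of $r$.
\begin{enumerate}
\item Every $\mu$ in the Rouquier block of $\el$ has the same clusters as $\el$, and the same content on each of them. If $a$ lies in the cluster $U$, then a number belongs to $X_a(\mu)$ for some but not all $\mu$ in the block if and only if it belongs to $B_U\setminus A_U$.
\item Suppose that each cluster $U$ of $\el$ satisfies $N_U>(|U|-1)\Delta_U$ or is a union of two cliques of $\Gamma_\phi$. Then the Rouquier block of $\el$ consists of all $\mu$ having the same clusters as $\el$ and the same content on each of them.
\item The clusters and their contents classify the Rouquier blocks, for all $r$ and all $\phi$ with $n\neq0$, if and only if $d$ is a prime power or twice a prime power.
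\end{enumerate}
\end{theorem}
\begin{proof}
We use Proposition \ref{dictionary}. Assertion (1) follows from Proposition \ref{invariance} and Lemma \ref{transport}. Assertion (2) follows from Propositions \ref{wide} and \ref{cliques}, applied to each cluster.

If $d$ is a prime power, then $\Gamma_d$ is complete. If $d$ is twice an odd prime power, then the even and the odd residues form two cliques of $\Gamma_d$. The charges on a cluster are congruent modulo $\Z$, so in both cases every cluster is a union of two cliques of $\Gamma_\phi$, and (2) applies.

For any other $d$, two of the factors $q_i$ of $d$ are at least $3$. In the corresponding coordinates, the vertices
$$(0,0),\quad(0,1),\quad(1,1),\quad(1,2),\quad(2,2)$$
induce a path in $\Gamma_d$, the other coordinates being $0$. This path is $\widetilde G$, where $G$ is the path with three vertices. Slides on $G$ preserve the order in which the values $1$ and $2$ appear. By Proposition \ref{puzzle}, there are two $d$-partitions of $3$ with the same clusters and contents which lie in different blocks.
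\end{proof}

Let $U$ be a connected component of $\Gamma_\phi$. The \emph{reduced array} of $\el$ on $U$ is obtained by keeping only the letters of $B_U\setminus A_U$ and numbering them $1,\ldots,N_U$ in increasing order.

\begin{corollary}\label{table}
Fix $d$ and $\phi$, with $n\neq0$.
\begin{enumerate}
\item Two $d$-partitions of $r$ lie in the same Rouquier block if and only if they have the same content on every connected component $U$ of $\Gamma_\phi$, and their reduced arrays are equivalent on those components for which $N_U\leq(|U|-1)\Delta_U$. As $r$ varies, only finitely many such reduced arrays occur.
\item The proportion of $d$-partitions of $r$ whose block is determined by the contents on the connected components tends to $1$ as $r\to\infty$. In particular, if $n=1$, the Rouquier block of almost every character is its Calogero-Moser family.
\end{enumerate}
\end{corollary}
\begin{proof}
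Assertion (1) is Proposition \ref{wide}, applied to each component. For (2), let $w:=\max_U(|U|-1)\Delta_U$. If $\el$ is an exception, then two of its rows differ in at most $w$ letters. So one component of $\el$ is determined by the others up to $O(r^w)$ choices. By the Hardy-Ramanujan estimate for the partition function, the number of $d$-partitions of $r$ is $\exp((\pi\sqrt{2d/3}+o(1))\sqrt r)$. The number of exceptions is thus at most $\exp((\pi\sqrt{2(d-1)/3}+o(1))\sqrt r)$. Finally, for $n=1$ the graph $\Gamma_\phi=\Gamma_d$ is connected.
\end{proof}

\subsection{Optimality of the bound}

\begin{example}
The bound in Proposition \ref{wide} and Corollary \ref{table} is attained for every $D\geq3$ and $\Delta\geq1$. Let $d$ be a product of $D-1$ distinct primes, and let $e_1,\ldots,e_{D-1}$ have these primes as their orders. Then $U:=\{0,e_1,\ldots,e_{D-1}\}$ induces a star in $\Gamma_d$. Set $N:=(D-1)\Delta$ and $n:=2$. Take $m_0:=2N$, $m_{e_i}:=2(N-\Delta)$, and $m_a:=1$ for $a\notin U$. Then $U$ is a connected component of $\Gamma_\phi$ of spread $\Delta$.

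Divide $\{0,\ldots,N-1\}$ into sets $C_1,\ldots,C_{D-1}$ of size $\Delta$. Take $X_0:=\Z_{<N}$, $X_{e_i}:=X_0\setminus C_i$, and empty partitions outside $U$. Then $N_U=(D-1)\Delta$ and no move is possible. Interchanging $C_1$ and $C_2$ gives another block with the same contents on all components.
\end{example}

\begin{example}
For $n=1$, the bound $(d-1)\Delta$ is close to optimal for every $d$ which is not a prime power. Let $s,t$ be non-adjacent in $\Gamma_d$, and set $N:=(d-2)(\Delta-1)$. Take $X_s:=\Z_{<N}\cup\{N\}$ and $X_t:=\Z_{<N}\cup\{N+1\}$. Obtain the other rows by removing pairwise disjoint sets of $\Delta-1$ elements from $\Z_{<N}$. The spread is $\Delta$ and the width is $(d-2)(\Delta-1)+2$. The rows $s$ and $t$ never move, so interchanging them changes the block but not the total content.
\end{example}

\subsection{Rouquier blocks and total content}

The \emph{level} $L_c$ is the set of $a\in\Z/d\Z$ with $c_a=c$. Two charges $c<c'$ are \emph{consecutive} if $c'-c\in\Z$ and no charge in $c+\Z$ lies strictly between them.

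\begin{theorem}\label{criterion}
Let $n\neq0$ and $r\geq1$. The following assertions are equivalent.
\begin{description}
\item[(i)] For every $r'\leq r$, the Rouquier blocks of $(\mathcal H_{d,r'})_\phi$ are classified by the total content, that is, they are the Calogero-Moser families.
\item[(ii)] Every non-empty level is connected in $\Gamma_d$. Moreover, $L_c$ and $L_{c'}$ are adjacent in $\Gamma_d$ whenever $c<c'$ are consecutive charges with $c'-c<r$.
\end{description}
\end{theorem}
\begin{proof}
\textbf{(ii) $\Rightarrow$ (i).} Let two $d$-partitions of $r'$ have the same total content. By Theorem \ref{ryser}, they are related by exchanges between rows whose charges are congruent modulo $\Z$. Consider such an exchange, between rows $s$ and $t$ of some $\el$, with $c_s\leq c_t$. Let $h$ be the number of parts of $\el^{(t)}$. A letter $i\in X_s\setminus X_t$ satisfies
$$c_t-h\leq i\leq c_s+\el_1^{(s)}-1,$$
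so $c_t-c_s<r$. By (ii), $s$ and $t$ are joined by a monotone path in $\Gamma_\phi$. By Corollary \ref{monotone}, the exchange is a product of moves.

\textbf{(i) $\Rightarrow$ (ii).} Suppose that (ii) fails. Choose $s\in L_c$ and $t\in L_{c'}$ in one of two ways: either $c=c'$ and $s,t$ lie in different connected components of $L_c$, or $c<c'<c+r$ are consecutive and their levels are not adjacent. Set $r':=c'-c+1\leq r$. Let $\el$ have the single non-empty component $\el^{(s)}=(r')$, and let $\mu$ have the single non-empty component $\mu^{(t)}=(1^{r'})$. They differ by the exchange of $c'$ and $c-1$ between $s$ and $t$, so they have the same total content.

Let $L$ be the connected component of $s$ in $L_c$. For $\el$, within $c+\Z$, we have
$$A_L\supseteq\{i\mid i<c-1\},\qquad B_L\subseteq\{i\mid i\leq c'\}.$$
A neighbour of $L$ in $\Gamma_\phi$ outside $L$ has charge at most $c-1$ or at least $c'+1$, so it is separated from $L$. Adjacent rows outside $L$ are nested, since their partitions are empty. Hence $L$ and the remaining singletons form a stable partition, and the row $t\notin L$ is constant on the block of $\el$. So $\mu$ is not in this block.
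\end{proof}

\begin{remark}
Condition (ii) always holds when $d$ is a prime power. In the spetsial case, the levels are $\{0\}$ and its complement, and (ii) holds because $\Gamma_d$ remains connected when a vertex is removed. We recover Theorem 3.11 and Proposition 3.20 of \cite{Ch1}.
\end{remark}

\subsection{The groups $G(de,e,r)$}

Let $r>2$. After replacing $q$ by $q^e$, a cyclotomic Hecke algebra of $G(de,e,r)$ is a subalgebra of a cyclotomic Ariki-Koike algebra of $G(de,1,r)$ with $m_{a+d}=m_a$ for all $a$. The Rouquier blocks of the two algebras are related as follows (\cite{Ch2}, Theorem 3.10). If a block of the Ariki-Koike algebra contains at least two characters, the irreducible constituents of their restrictions form one block. If it contains a single character, each constituent of its restriction is a block by itself.

The results above therefore apply to $G(de,e,r)$. In fact, the relevant arithmetic conditions involve $d$ rather than $de$.

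\begin{proposition}
Let $\phi$ be a cyclotomic specialization for $\mathcal H_{de,r}$ with $n\neq0$ and $m_{a+d}=m_a$ for all $a$.
\begin{enumerate}
\item If $d$ is a prime power or twice a prime power, then for every $e$ the Rouquier blocks are classified by the clusters and their contents.
\item Condition (ii) of Theorem \ref{criterion} holds on $\Gamma_{de}$ if and only if it holds for the same charges on $\Gamma_d$.
\end{enumerate}
\end{proposition}
\begin{proof}
The projection $\Z/de\Z\to\Z/d\Z$ sends adjacent vertices to equal or adjacent vertices. Every element of prime power order lifts to an element of prime power order. Each fibre has constant charge, and it is connected in $\Gamma_{de}$ because a cyclic group is generated by its elements of prime power order. This proves (2).

It also shows that two vertices with equal or adjacent images, and with charges congruent modulo $\Z$, are joined by a monotone path. By Corollary \ref{monotone}, we may join all such pairs by edges without changing the classes or the clusters. Under the hypothesis of (1), every cluster is then a union of two cliques, and Proposition \ref{cliques} applies.
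\end{proof}

\end{document}
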